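\documentclass[twocolumn,prd,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Cc}{{\cal C}_{\rm crit}}

\begin{document}

\title{Dilute bodies can scalarize: sharp collective thresholds for lattices and filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodies that are stable in isolation can together make a matter-coupled scalar tachyonically unstable. Earlier models and simulations suggested that dilute constituents do so only if their assembly reaches the critical compactness $\Cc$ of a single sphere. Working in flat space, we prove a two-sided instability criterion for any arrangement of $N$ spherical bodies, with an explicit error that does not grow with $N$. It shows that a large spherical lattice of uniform spheres of compactness ${\cal C}$ scalarizes at global compactness $\Cc-{\cal C}$, to within $1.5\%$. It also shows that the no-go statement for dilute bodies is false in general. We find the least compactness, measured over all scales, at which $N$ identical bodies can scalarize. For dilute constituents it is $(12/\pi^2)\,\Cc/[\ln N+{\cal O}(1)]$. A straight chain realizes this law, and every nearly optimal cluster is close to a straight filament on most scales. Finally, we bound the error made by averaging an arbitrary density.
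\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\noindent{\bf{\em Introduction.}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A light scalar field can escape weak-field tests of gravity and still be excited inside sufficiently compact objects. This mechanism, spontaneous scalarization, was discovered for neutron stars~\cite{DEF} and is now known in a wide range of theories~\cite{Review}. It begins as a linear instability of the state $\Phi=0$. For static matter of density $\rho\geq0$ in flat space, and in geometric units, the relevant equation is
\be
\nabla_\mu\nabla^\mu\Phi=\alpha\rho\,\Phi\equiv-V\Phi\,,\qquad \alpha<0\,.\label{KG}
\ee

Thresholds are normally computed for smooth stars, although matter is granular. Cardoso, Foschi and Zilh\~ao (CFZ)~\cite{CFZ} examined what granularity changes, using concentric shells, a Wigner-Seitz approximation and simulations of cubic lattices. They reached two conclusions. Nearly critical constituents can form an unstable body of arbitrarily small compactness. Dilute constituents cannot, so that collective scalarization of dilute bodies is excluded.

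Here we solve the threshold problem for Eq.~\eqref{KG} with controlled errors. We prove a quantitative form of both conclusions for lattices, show that the second fails for other shapes, and determine by how much it can fail.

\medskip
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\noindent{\bf{\em Thresholds and scalar charge.}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We take $V$ bounded and of compact support. A growing mode $\Phi=e^{\kappa t}u(\vec x)$ is a bound state of $-\nabla^2-V$. We call a configuration unstable if such a mode exists, and stable otherwise. By the variational and Birman-Schwinger principles~\cite{ReedSimon}, instability means that
\be
Q[u]=\int\left(|\nabla u|^2-Vu^2\right)d^3x
\ee
is negative for some real $u$, or equivalently that the number
\be
\Lambda[V]=\sup_u\frac{\int Vu^2}{\int|\nabla u|^2}=\big\|V^{1/2}{\cal G}V^{1/2}\big\|\label{Lambda}
\ee
exceeds one. Here ${\cal G}$ has kernel $1/(4\pi|\vec x-\vec y|)$. One may take $u$ smooth and compactly supported, or allow any $u$ of finite gradient energy that decays at infinity.

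We will use Schur's bound: for a symmetric kernel $g\geq0$,
\be
\big\|V^{1/2}gV^{1/2}\big\|\leq\sup_{\vec x}\int g(\vec x,\vec y)V(\vec y)\,d^3y\,.\label{Schur}
\ee
Similarly, the largest eigenvalue of a symmetric matrix with nonnegative entries lies between its mean row sum and its largest row sum.

A uniform sphere of mass $m$ and radius $R$, with $V=\mu^2$ inside, has $\Lambda=4\mu^2R^2/\pi^2={\cal C}/\Cc$, where
\be
{\cal C}=\frac mR\,,\qquad \Cc=\frac{\pi^3}{3|\alpha|}\,.
\ee

Now take any spherically symmetric body with $\Lambda<1$. The series $f=\sum_{n\geq0}({\cal G}V)^n1$ converges to a static solution $f\geq1$, equal to $1+a/r$ outside the body. The length $a=\int Vf/4\pi$ is the scalar charge induced by a unit ambient field, or minus the scattering length. We write
\be
a=\frac{|\alpha|m}{4\pi F}=\frac{\pi^2m}{12F\Cc}\,,\qquad 0<F\leq1\,.\label{F}
\ee
For a uniform sphere $a=\mu^{-1}\tan\mu R-R$. The partial fraction expansion of the tangent gives
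\[
\frac1F=\frac{96}{\pi^4}\sum_{n\ {\rm odd}}\frac{1}{n^2(n^2-\chi)}\,,\qquad\chi=\frac{\cal C}{\Cc}\,.
\]
Keep only the first term for one bound. For the other, use $n^2-\chi\geq n^2(1-\chi)$ and $\sum_{n\,{\rm odd}}n^{-4}=\pi^4/96$. The result is
\be
1-\frac{\cal C}{\Cc}\leq F\leq\frac{\pi^4}{96}\left(1-\frac{\cal C}{\Cc}\right),\label{Fbound}
\ee
with $\pi^4/96<1.015$.

\medskip
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\noindent{\bf{\em What is known about composite bodies.}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Earlier work leaves three questions open.

\paragraph{Many bodies of finite size.} Binding by several subcritical wells is a classical effect~\cite{KlausSimon}. For point interactions the threshold is fixed by an $N\times N$ matrix~\cite{Solvable}, and a two-body monopole model describes dynamical scalarization~\cite{Palenzuela,Khalil}. Kaminaga recently obtained exact thresholds for concentric thin shells around a black hole~\cite{Kaminaga}, where only the $s$-wave matters. Separate extended bodies exchange all multipoles, and the accumulated effect of these must be controlled when $N$ is large.

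\paragraph{The accuracy of averaging.} Many weak point interactions converge to a smooth potential proportional to their density times their scattering length~\cite{FHT,CCF}. These are limit theorems for zero-range scatterers filling a volume. Averaging has also been studied in lattice models of Yukawa and chameleon fields~\cite{UzanLevy}. What is needed here is an error bound on the threshold of a given finite body.

\paragraph{The role of shape.} Planar configurations scalarize more easily than spheres~\cite{Motohashi,CFZ}, but an infinite slab has infinite compactness. Spherical models cannot settle the matter, since by Hille's criterion~\cite{Hille} they are stable whenever $M(r)/r\leq3\Cc/\pi^2$ at all radii. There are signs that general shapes behave differently. An infinite line of point interactions always binds~\cite{Solvable}, and positivity of $Q$ is known to be governed by capacities rather than radii~\cite{Mazya}. To our knowledge, neither the least compactness of an unstable finite cluster nor the optimal shape has been determined.

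\medskip
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\noindent{\bf{\em A criterion for collective scalarization.}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Consider $N\geq2$ spherically symmetric bodies of radius at most $R$, each with $\Lambda<1$ in isolation. Their profiles $V_i$ and charges $a_i$ may differ, and $a=\max_ia_i$. The centers $\vec x_i$ are arbitrary, with smallest separation $d=\min r_{ij}\geq2R$. Let $k$ be the largest eigenvalue of the matrix
\be
K_{ij}=\frac{\sqrt{a_ia_j}}{r_{ij}}\quad(i\neq j)\,,\qquad K_{ii}=0\,.
\ee
We will prove that
\be
\begin{aligned}
k&>1&&\Longrightarrow\ \text{unstable}\,,\\
k&\leq1-\frac{8aR^2}{d^3}&&\Longrightarrow\ \text{stable}\,.
\end{aligned}\label{criterion}
\ee
The condition $k=1$ is the point-interaction threshold. The new content of Eq.~\eqref{criterion} is that it holds for extended bodies, with all multipoles included and with an error independent of $N$.

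For identical bodies $k=a\lambda$, where $\lambda\geq1/d$ is the largest eigenvalue of the matrix with off-diagonal entries $1/r_{ij}$ and zero diagonal. Thus $a\leq d$ whenever $k\leq1$. The undecided window is therefore narrow for well-separated bodies, however close to critical they are. It is also narrow for dilute bodies, $a\ll R$, even if they touch.

The proof estimates $Q$ in the disjoint balls $B_i$ of radius $b=d/2$ around the centers, in the spirit of Dyson's lemma for the Bose gas~\cite{Dyson}.

{\em One ball.} Let $f_\ell=r^\ell g_\ell(r)$ be the regular static solution of multipole order $\ell$ for body $i$, and set $y_\ell=-g_\ell'/g_\ell$. The radial equation becomes
\[
(r^{2\ell+2}y_\ell)'=r^{2\ell+2}(V_i+y_\ell^2)\,,\qquad y_\ell(0)=0\,,
\]
so $y_\ell\geq0$. The quantity $W=r^{2\ell+2}(y_\ell-y_{\ell+1})$ vanishes at the origin and obeys
\[
W'=(y_\ell+y_{\ell+1})W+2r^{2\ell+1}y_{\ell+1}\,,
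\]
so $W\geq0$. Since $g_0\propto f$ has no zeros, all $y_\ell$ are finite, and $y_0\geq y_1\geq\dots\geq0$.

For $r\geq R$ we have $ry_0=a_i/(r+a_i)<1$. Hence $ry_1<1$, and the exterior dipole solution has the form $g_1\propto1+p/r^3$ with $p\geq0$. This gives $ry_1=3p/(r^3+p)$. The inequality $y_1(R)\leq y_0(R)$ then implies $p\leq aR^3/(3R+2a)$. For all $\ell\geq1$, therefore,
\be
b\,y_\ell(b)\leq\epsilon\equiv\frac{3aR^3}{(3R+2a)b^3+aR^3}<1\,.\label{eps}
\ee
With $\xi=R/b$, the elementary inequality $3\xi\leq2+\xi^3$ rearranges to
\be
\epsilon\left(1+\frac ab\right)\leq\frac{aR^2}{b^3}=\frac{8aR^2}{d^3}\,.\label{eps2}
\ee

Expand $u$ in $B_i$ in real orthonormal spherical harmonics $Y$, with coefficients $u_Y(r)$. The contribution of $B_i$ to $Q$ is a sum over harmonics. Integrating by parts, a harmonic of order $\ell$ contributes
\be
\int_0^b r^2f_\ell^2\left[\left(\frac{u_Y}{f_\ell}\right)'\right]^2dr+b\,[\ell-b\,y_\ell(b)]\,u_Y(b)^2\,.\label{ball}
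\ee
Let $\phi_i$ be the mean of $u$ over $\partial B_i$, and let $D$ be the diagonal matrix with entries $D_i=1/a_i+1/b$. For $\ell=0$ the last term in Eq.~\eqref{ball} equals $-4\pi\phi_i^2/D_i$. For $\ell\geq1$ it is at least $(1-\epsilon)\,b\ell\,u_Y(b)^2$.

{\em Stability.} Let $\tilde u$ equal $u$ outside the balls and be the harmonic extension of its boundary values inside them. Its gradient energy in $B_i$ is $\sum_Yb\ell\,u_Y(b)^2$, so
\be
Q[u]\geq(1-\epsilon)\int|\nabla\tilde u|^2-4\pi\,\phi^TD^{-1}\phi\,.\label{lower}
\ee
Spread charges $q_i$ uniformly over the spheres $\partial B_i$. Their potential is
\[
w(\vec x)=\sum_i\frac{q_i}{\max(|\vec x-\vec x_i|,b)}\,.
\]
By Newton's shell theorem, the mean of $w$ over $\partial B_i$ is $(\Gamma q)_i$, where $\Gamma_{ii}=1/b$ and $\Gamma_{ij}=1/r_{ij}$. Thus $\int|\nabla w|^2=4\pi q^T\Gamma q$ and $\int\nabla w\cdot\nabla\tilde u=4\pi q^T\phi$. Expanding $\int|\nabla(\tilde u-w)|^2\geq0$ gives
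\be
\int|\nabla\tilde u|^2\geq4\pi\left(2q^T\phi-q^T\Gamma q\right).\label{dual}
\ee
Suppose that $k\leq1-8aR^2/d^3$. By Eq.~\eqref{eps2}, $K\leq{\rm diag}[1-\epsilon(1+a_i/b)]$ as quadratic forms. After dividing rows and columns by $\sqrt{a_i}$, this reads $\Gamma\leq(1-\epsilon)D$. The choice $q=D^{-1}\phi/(1-\epsilon)$ in Eq.~\eqref{dual} now gives $(1-\epsilon)\int|\nabla\tilde u|^2\geq4\pi\phi^TD^{-1}\phi$. By Eq.~\eqref{lower}, $Q\geq0$.

{\em Instability.} Let $Kv=kv$ with $|v|=1$ and $k>1$, and choose $q_i=\sqrt{a_i}\,v_i$. The potential $w$ is harmonic in each $B_i$, so its monopole part there is the constant $\phi_i=(\Gamma q)_i$. Define $u$ by replacing this constant with $\phi_if_0(r)/f_0(b)$ in each ball. By Eq.~\eqref{ball}, the monopole contributes exactly $-4\pi\phi_i^2/D_i$. The other harmonics contribute at most their gradient energy, because $V\geq0$. Hence
\begin{align*}
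\frac{Q[u]}{4\pi}&\leq q^T\Gamma q-\phi^TD^{-1}\phi\\
&\leq q^T\Gamma q-\frac{(q^T\Gamma q)^2}{q^TDq}\,,
\end{align*}
by the Cauchy-Schwarz inequality. Since $q^T\Gamma q-q^TDq=k-1>0$, we find $Q[u]<0$. This proves Eq.~\eqref{criterion}.

We now consider three kinds of matter.

\medskip
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\noindent{\bf{\em I. Arbitrary microstructure.}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Local averaging can be justified without any model of the constituents. Let $\eta\geq0$ be a spherically symmetric window function with unit integral, supported within a radius $\sigma$. Let $\alpha_c$ and $\bar\alpha_c$ be the critical couplings of $\rho$ and of its average $\eta*\rho$. Then
\be
0\leq\frac{4\pi}{|\alpha_c|}-\frac{4\pi}{|\bar\alpha_c|}\leq\sup_{\vec x}\int_{|\vec x-\vec y|<2\sigma}\frac{\rho(\vec y)\,d^3y}{|\vec x-\vec y|}\,.\label{average}
\ee
Averaging never creates an instability, and its error is at most the Newtonian potential of the matter within distance $2\sigma$.

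To see this, note that $1/|\alpha_c|=\Lambda[V]/|\alpha|$. The functional $\Lambda$ is convex and translation invariant, so $\Lambda[\eta*V]\leq\Lambda[V]$. This is the first inequality.

For the second, use the standard splitting ${\cal G}=\eta*{\cal G}*\eta+g$. By the shell theorem, $0\leq g\leq{\cal G}$ pointwise and $g$ vanishes beyond distance $2\sigma$. Equation~\eqref{Schur} bounds $\|V^{1/2}gV^{1/2}\|$ by $|\alpha|/4\pi$ times the right side of Eq.~\eqref{average}. The remaining part of the operator in Eq.~\eqref{Lambda} has norm
\[
\sup_u\frac{\int V(\eta*u)^2}{\int|\nabla u|^2}\leq\Lambda[\eta*V]\,,
\]
because $(\eta*u)^2\leq\eta*u^2$. The triangle inequality completes the proof.

The right side of Eq.~\eqref{average} is at most $8\pi\sigma^2\max\rho$. For microscopic densities up to $10^{19}\,{\rm kg/m^3}$ and $\sigma$ equal to one micron, this is below $2\times10^{-19}$. For comparison, $4\pi/|\bar\alpha_c|\sim10^{-9}$ for the Earth.

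\medskip
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\noindent{\bf{\em II. Finite lattices.}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Place identical bodies at the centers of $N$ cells of a cubic grid with spacing $d$, and let $\Omega$ be the union of these cells. Let $\bar V$ equal $4\pi a/d^3$ in $\Omega$ and vanish outside. By Eq.~\eqref{F}, this is the usual averaged potential divided by $F$. We claim that
\be
\big|k-\Lambda[\bar V]\big|\leq c_1\frac ad\,,\label{lattice}
\ee
where $c_1$ is a numerical constant, independent of $\Omega$ and of the bodies.

Let $\bar u_i$ be the mean of $u$ over cell $i$. The Poincar\'e inequality in a cube, whose constant is $d^2/\pi^2$, gives
\[
0\leq\int\bar Vu^2-4\pi a\sum_i\bar u_i^2\leq\frac{4a}{\pi d}\int|\nabla u|^2\,.
\]
Let $\bar\Gamma_{ij}$ be the mean of $1/|\vec x-\vec y|$ over cells $i$ and $j$. The linear functionals $u\mapsto\bar u_i$ have Gram matrix $\bar\Gamma/4\pi$ with respect to the gradient energy. The supremum of $4\pi\sum_i\bar u_i^2/\int|\nabla u|^2$ is therefore $\|\bar\Gamma\|$, and
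\[
0\leq\Lambda[\bar V]-a\|\bar\Gamma\|\leq\frac{4a}{\pi d}\,.
\]
For $r_{ij}\geq2d$, Taylor expand $\bar\Gamma_{ij}$ about the two centers. Odd orders vanish by symmetry, and the second order is proportional to $\nabla^2(1/r)=0$. Hence $\bar\Gamma_{ij}=1/r_{ij}+{\cal O}(d^4/r_{ij}^5)$. Each row has a bounded number of other entries, all of size ${\cal O}(1/d)$. Since $r^{-5}$ is summable over the grid, the absolute row sums of $a\bar\Gamma-K$ are ${\cal O}(a/d)$. This proves Eq.~\eqref{lattice}.

The window in Eq.~\eqref{criterion} is at most $2a/d$, so the threshold is $\Lambda[\bar V]=1+{\cal O}(a/d)$. For a cube, $\Lambda[\bar V]$ is a constant times $N^{2/3}a/d$. The threshold compactness of a cubic lattice is thus $F$ times that of a uniform cube, with relative error ${\cal O}(N^{-2/3})$.

If instead the centers fill a sphere of radius ${\cal R}$, then $\Omega$ lies between concentric balls of radii ${\cal R}\pm d$. Monotonicity of $\Lambda$ gives $\Lambda[\bar V]=(12Na/\pi^2{\cal R})[1+{\cal O}(N^{-1/3})]$. The threshold value of ${\cal C}_{\rm global}=Nm/{\cal R}$ is then
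\be
{\cal C}_{\rm global}=F\,\Cc\left[1+{\cal O}(N^{-1/3})\right].\label{crystal}
\ee
For uniform constituents and $N\to\infty$, Eq.~\eqref{Fbound} turns this into
\be
\Cc-{\cal C}\leq{\cal C}_{\rm global}\leq1.015\,(\Cc-{\cal C})\,.\label{add}
\ee
To this accuracy, the compactness of the constituents and that of the lattice simply add. The two regimes of CFZ are the two ends of this law.

\begin{table}[t]
\caption{Critical side ${\cal L}=(N^{1/3}-1)d$ of a cube of $N$ uniform spheres with $\mu=R=1$, so that $a=\tan1-1$. The mean and largest row sums of $d/r_{ij}$ bracket $\lambda d$. Inserting them in Eq.~\eqref{criterion} gives the fourth column. The last column is quoted from Table~I of Ref.~\cite{CFZ}.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$N$ & mean & largest & ${\cal L}_{\rm crit}$ lies in & CFZ\\
\hline
8 & 5.70 & 5.70 & $[3.17,\,3.54]$ & $3.3\pm0.1$\\
27 & 15.13 & 19.10 & $[16.8,\,21.4]$ & $17.25\pm0.25$\\
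64 & 28.31 & 34.22 & $[47.3,\,57.3]$ & $80.5\pm0.5$\\
125 & 45.25 & 57.19 & $[100,\,128]$ & $>200$\\
\end{tabular}
\end{ruledtabular}
\end{table}

For fixed constituents, the threshold compactness of a lattice has a positive limit as $N\to\infty$. It becomes small only when ${\cal C}\to\Cc$. The values reported by CFZ for $\mu R=1$ instead keep falling with $N$. Table~\ref{tab} shows that their two smaller lattices agree with Eq.~\eqref{criterion}, whereas the two larger ones exceed our upper bound by $40\%$ or more. Their spheres have smoothed edges, but this adds only $2.5\%$ to each mass. We have not identified the cause of the discrepancy.

\medskip
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\noindent{\bf{\em III. Filaments and the least compactness.}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We now allow $N$ identical bodies to take any arrangement. Global compactness is then a poor measure, since it can be lowered by adding one distant body to an unstable core. We therefore measure compactness on every scale. Let ${\cal R}_n$ be the radius of the smallest closed ball containing $n$ centers, and define
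\be
{\cal C}_*=\max_{2\leq n\leq N}\frac{(n-1)m}{{\cal R}_n}\,.
\ee
Any group of $n\geq2$ bodies has ordinary compactness at most $nm/({\cal R}_n+R)<n\,{\cal C}_*/(n-1)$. Moreover, ${\cal C}_*\leq{\cal C}$ holds exactly when no group is more compact than a single constituent.

Let ${\cal C}_{\rm min}$ be the infimum of ${\cal C}_*$ over all unstable arrangements, and let $H_N=\sum_{j=1}^N1/j$. Our main result is that, whenever $H_N>1+R/a$,
\be
\frac{12}{\pi^2}\frac{F\,\Cc}{H_N+1}\leq{\cal C}_{\rm min}\leq\frac{12}{\pi^2}\frac{F\,\Cc}{H_N-1}\,.\label{loglaw}
\ee
The left inequality holds for every $N\geq2$.

{\em Lower bound.} Set $s=2m/{\cal C}_*$. By definition, every closed ball of radius $r$ contains at most $1+2r/s$ centers. In particular $d\geq s$, and the $j$th nearest neighbor of any center is at distance at least $js/2$. The row-sum bound gives $\lambda\leq2H_{N-1}/s$. Also $8R^2/d^3\leq2/d\leq2/s$. By Eq.~\eqref{criterion}, instability requires
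\be
\lambda>\frac1a-\frac2s\,,\label{needed}
\ee
and hence $2a(H_N+1)>s$. This says ${\cal C}_*>m/[a(H_N+1)]$, and $m/a=12F\Cc/\pi^2$ by Eq.~\eqref{F}.

{\em Upper bound.} Take a straight chain with spacing $s\geq2R$. It has ${\cal R}_n=(n-1)s/2$, so ${\cal C}_*=2m/s$. Its mean row sum gives
\[
\lambda\geq\frac{2}{Ns}\sum_{j=1}^{N-1}\frac{N-j}{j}=\frac2s(H_N-1)\,.
\]
The chain is therefore unstable for $2R\leq s<2a(H_N-1)$. This interval is nonempty by hypothesis, and its upper end gives the right side of Eq.~\eqref{loglaw}.

Thus {\em arbitrarily dilute constituents can scalarize collectively, with no group more compact than a single constituent}. For this, $H_N>R/a+1$ is sufficient and $H_N>R/a-1$ is necessary. For uniform spheres with ${\cal C}\ll\Cc$, Eqs.~\eqref{F} and~\eqref{Fbound} give the least number required:
\be
\ln N_{\rm min}=\frac{12}{\pi^2}\frac{\Cc}{\cal C}+{\cal O}(1)\,.
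\ee
For example, the dilute spheres of CFZ have $\mu R=1/2$ and $R/a=10.7986$. A chain of $7.5\times10^4$ of them in contact is unstable, with global compactness $0.10\,\Cc$. A large spherical lattice of the same spheres needs $0.90\,\Cc$.

Continuous matter cannot improve the coefficient $12/\pi^2$. Suppose that $\rho\leq\rho_{\rm max}$, that the total mass is $M$, and that every ball of radius $r$ holds mass at most ${\cal C}'r$. Define $R'^2=3{\cal C}'/(4\pi\rho_{\rm max})$ and assume $N'\equiv M/({\cal C}'R')\geq1$. The mass within distance $r$ of any point obeys $M(r)\leq\min({\cal C}'r^3/R'^2,\,{\cal C}'r,\,M)$, and the potential at that point is $\int M(r)\,dr/r^2$. Equation~\eqref{Schur} then gives
\[
\Lambda\leq\frac{\pi^2}{12}\frac{{\cal C}'}{\Cc}\left(\ln N'+\frac32\right).
\]

{\em Nearly optimal clusters are straight.} Use units with $s=1$. Let ${\cal N}_i(t)$ be the set of $j\neq i$ with $r_{ij}<t$, let $n_i(t)$ be its size, and set
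\[
\delta_i(t)=2t-n_i(t)\geq0\,.
\]
This deficit measures how far the neighbors of body $i$ fall short of the line density of the chain. For three centers, let $\Delta_{ijl}\geq0$ be the sum of the two shorter sides of their triangle minus the longest side. It vanishes exactly when they are collinear. With $v$ the normalized principal eigenvector of $K$, define
\[
{\cal B}=\frac{1}{\ln N}\int_1^N\frac{dt}{t}\sum_iv_i^2\bigg[\frac{\delta_i(t)}{t}+\sum_{j,l\in{\cal N}_i(t)}\frac{\Delta_{ijl}^2}{t^4}\bigg].
\]
This is the mean departure from a straight uniform filament. The mean is taken over logarithmic scales, and over bodies with weights $v_i^2$. Under the hypothesis of Eq.~\eqref{loglaw}, every unstable cluster with ${\cal C}_*\leq(1+\zeta){\cal C}_{\rm min}$ satisfies
\be
{\cal B}\leq c_2\left(\zeta+\frac1{\ln N}\right),\label{rigid}
\ee
with $c_2$ a numerical constant. The proof borrows two ideas from geometric measure theory: packing balls to exploit a density bound~\cite{Besicovitch}, and measuring flatness by a square function over scales~\cite{Jones,CGLT}.

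First, write $1/r_{ij}=\int_{r_{ij}}^\infty dt/t^2$ and $2v_iv_j=v_i^2+v_j^2-(v_i-v_j)^2$. This gives
\begin{align*}
\lambda&=\int_1^\infty\frac{dt}{t^2}\Big[\sum_iv_i^2n_i(t)-S(t)\Big]\,,\\
S(t)&=\frac12\sum_i\sum_{j\in{\cal N}_i(t)}(v_i-v_j)^2\,.
\end{align*}
The range $t>2N$ contributes less than $1/2$, so
\[
X\equiv\int_1^{2N}\frac{dt}{t^2}\Big[\sum_iv_i^2\delta_i(t)+S(t)\Big]\leq2\ln N+2-\lambda\,.
\]
By Eq.~\eqref{loglaw}, $1/a=2m/(a\,{\cal C}_*)\geq2(H_N-1)/(1+\zeta)$. Equation~\eqref{needed} then gives $\lambda\geq2(1-\zeta)\ln N-4$, and therefore
\be
X\leq2\zeta\ln N+6\,.\label{X}
\ee

Second, we show that a bent triangle forces a deficit. Take three centers with $\Delta>0$, labeled so that $h=r_{12}$ is the longest side. Define $b_1,b_2,b_3$ by $b_i+b_j=r_{ij}$. Then $b_3=\Delta/2\leq b_1,b_2$. The ball of radius $h$ around $\vec z=(b_1\vec x_1+b_2\vec x_2)/h$ contains the open balls $B(\vec x_1,b_1)$ and $B(\vec x_2,b_2)$. Furthermore,
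\[
|\vec x_3-\vec z|^2=\frac{b_1r_{13}^2+b_2r_{23}^2}{h}-b_1b_2\leq h^2-b_1b_2\,.
\]
Hence $h-|\vec x_3-\vec z|\geq b_1b_2/(2h)\geq b_3/4$, and the large ball also contains $B(\vec x_3,b_3/4)$. The three small balls are disjoint, while the large one holds at most $1+2h$ centers. Counting centers yields
\[
\frac\Delta4\leq\delta_1(b_1)+\delta_2(b_2)+\delta_3(b_3/4)\,.
\]
Let $e_i(t)=\sup_{r\leq2t}\delta_i(r)$, which is at most $4t$. For $j,l\in{\cal N}_i(t)$ we have $h<2t$, so
\be
\Delta_{ijl}^2\leq48\,(e_i^2+e_j^2+e_l^2)\,.\label{triangle}
\ee

Third, we sum this estimate. Using $n_i\leq2t$ and $v_i^2\leq2v_j^2+2(v_i-v_j)^2$, we obtain
\[
\sum_iv_i^2\sum_{j\in{\cal N}_i}e_j^2\leq4t\sum_jv_j^2e_j^2+64t^2S\,.
\]
Together with Eq.~\eqref{triangle}, this gives
\[
\sum_iv_i^2\sum_{j,l\in{\cal N}_i}\Delta_{ijl}^2\leq48\Big[20t^2\sum_iv_i^2e_i^2+256t^3S\Big].
\]
Since $n_i$ is nondecreasing, $\delta_i(r')\geq\delta_i(r)-2(r-r')$ for $r'\leq r$. Integrating over $r-\delta_i(r)/2\leq r'\leq r$ shows that $e_i(t)^2\leq4\int_0^{2t}\delta_i\,dr$. Exchanging the order of integration, and using $\delta_i(r)=2r$ for $r\leq1$, we find
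\[
\int_1^Ne_i^2\,\frac{dt}{t^3}\leq2+8\int_1^{2N}\delta_i\,\frac{dr}{r^2}\,.
\]
It follows that ${\cal B}\ln N\leq X+48\,(40+256X)$. With Eq.~\eqref{X}, this proves Eq.~\eqref{rigid}.

\medskip
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\noindent{\bf{\em Conclusions.}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Local averaging and the compactness criterion are separate approximations. Averaging is accurate for any matter whose microscopic Newtonian potential is small compared with $4\pi/|\alpha|$, by Eq.~\eqref{average}. The compactness criterion also depends on shape. It holds for lattices, in the additive form~\eqref{add}, and it fails for filaments. Along a filament, each factor of two in distance contributes equally to the instability, so the threshold falls as $1/\ln N$. No arrangement does better at leading order, and only nearly straight ones do as well.

The logarithm also limits the observational impact. Even with $N=10^{80}$, Eq.~\eqref{loglaw} requires ${\cal C}_*>0.006\,F\,\Cc$.

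These results concern the linear onset for prescribed matter in flat space. A critical chain has Newtonian potential of order $4\pi F/|\alpha|$, so neglecting curvature requires large $|\alpha|$, as it does for a critical sphere. We have not addressed the mechanical support of the bodies or the nonlinear end state. The exact constant accompanying $H_N$ in Eq.~\eqref{loglaw} also remains open.

\end{document}
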